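\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\hfk}{\widehat{HFK}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\del}{\partial}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\ww}{\mathbf{w}}

\begin{document}

\title[The unoriented skein triangle]{The unoriented skein triangle from a short exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Manolescu's unoriented skein exact triangle for knot Floer homology. The grid complexes of a link and of its two resolutions are placed on one vector space. The mapping cone of a map from an acyclic complex to one of them has the other two as a subcomplex and its quotient. The only domains counted are rectangles.
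\end{abstract}

\maketitle

\section{Introduction}

Knot Floer homology, introduced by Ozsv\'ath--Szab\'o \cite{OS1} and Rasmussen \cite{R}, assigns to a link $L\subset S^3$ a finite-dimensional vector space $\hfk(L)$ over $\ff=\zz/2\zz$. It carries two gradings, from which one recovers the Alexander polynomial, but our complexes and exact triangles will be ungraded. Two related invariants, Khovanov homology and the Heegaard Floer homology of the branched double cover, satisfy exact triangles when a crossing is resolved in the two possible ways \cite{OS2}. Manolescu showed that knot Floer homology does too.

\begin{theorem}[Manolescu \cite{M}]\label{main}
Suppose that $L_0$ and $L_1$ arise from a diagram of a link $L\subset S^3$ by resolving one crossing in the two possible ways. Let $l,l_0,l_1$ be the numbers of components of $L,L_0,L_1$, let $m$ be the largest of these, and let $V=\ff^2$. There is an exact triangle
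\begin{multline*}
\hfk(L)\otimes V^{m-l}\to\hfk(L_0)\otimes V^{m-l_0}\\
\to\hfk(L_1)\otimes V^{m-l_1}\to\hfk(L)\otimes V^{m-l}.
\end{multline*}
\end{theorem}

He deduced that $\hfk(L)$ has dimension $2^{l-1}\det(L)$ when $L$ is quasi-alternating.

Several proofs of Theorem~\ref{main} are known. The original one counts holomorphic triangles, quadrilaterals and pentagons in order to verify the hypotheses of a triangle detection lemma. Wong \cite{W} carried out this strategy on grid diagrams, with larger powers of $V$ and also over $\zz$; besides rectangles, he counts five kinds of polygons. Ozsv\'ath, Stipsicz and Szab\'o \cite[Section 10.2]{OSS} give another grid proof, built on the chain maps of the oriented skein sequence. The proofs of Petkova--Wong \cite{PW}, Vela-Vick--Wong \cite{VW} and Zibrowius \cite[Theorem 6.6]{Z} reduce the problem to a local computation by means of gluing theorems for tangle invariants. Related triangles have been found more recently by Nahm \cite{N} and Eftekhary \cite{E}.

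The purpose of this paper is to give a proof that needs no new polygons, no detection lemma and no gluing theorem. We write the three grid differentials in terms of the same operators. These satisfy one family of quadratic identities, read off from the usual proof that $\del^2=0$. After a change of basis in a mapping cone, the triangle becomes the homology sequence of a short exact sequence of complexes.

Some ingredients are borrowed. We follow Wong in forgetting the distinction between the two kinds of markings, so that three grids can be compared at once. Splitting a grid complex according to the position of one point of a state is a standard device, as is contracting a complex by rectangles that cross a marking; see \cite{MOST,OSS}. The four summands that we use, and the identities in Lemma~\ref{ids}, are a grid counterpart of Zibrowius's peculiar modules and their curvature relation \cite{Z}, although no result of that theory is needed. The new step is the short exact sequence in Lemma~\ref{ses}.

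We close with a remark on the maps. Those between the grid homologies come from explicit chain maps. The surplus copies of $V$ are then removed by counting dimensions, so the maps we obtain in Theorem~\ref{main} depend on choices. The theorem asks nothing of them beyond exactness, and we do not compare them with the maps in \cite{M}.

\section{Special grid diagrams}\label{sec:special}

A \emph{grid diagram} $G$ of size $n$ is an $n\times n$ array of squares with two marked squares in each row and in each column. Joining the markings in every row and column, with vertical segments passing over horizontal ones, gives a link diagram. Labeling the markings alternately $O$ and $X$ along each component recovers the usual definition; the labels will not matter.

Identify opposite sides of the array to obtain a torus with $n$ horizontal and $n$ vertical circles. A \emph{state} is a set of $n$ intersection points, one on each of these circles. A \emph{rectangle} from a state $\xx$ to a state $\yy$ is an embedded rectangle in the torus with sides on the circles, such that $\xx\setminus\yy$ consists of its lower left and upper right corners and $\yy\setminus\xx$ consists of the other two. It is \emph{empty} if its interior misses $\xx$. The \emph{grid complex} of $G$ is the $\ff$-vector space $C$ spanned by the states, with the differential that counts empty rectangles containing no marking.

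We quote two facts about grids.

\begin{enumerate}
\item[(G1)] If $G$ represents an $l$-component link $L$, with any orientation, then the homology of its grid complex is isomorphic to $\hfk(L)\otimes V^{n-l}$.

\item[(G2)] Fix states $\xx$ and $\ww$. Consider the pairs of empty rectangles $r_1$ from $\xx$ to some state $\yy$ and $r_2$ from $\yy$ to $\ww$, and form the two-chains $r_1+r_2$. If $\ww\ne\xx$, every two-chain that occurs comes from exactly two pairs. If $\ww=\xx$, the two-chains that occur are the $n$ rows and the $n$ columns, and each comes from exactly one pair.
\end{enumerate}

The first is the theorem of Manolescu, Ozsv\'ath and Sarkar \cite{MOS}, combined for links with \cite[Theorem 1.1]{OS3}; it is stated in this form in \cite[Section 2]{W}. The second is the elementary observation by which one proves that $\del^2=0$; see \cite[Section 2.2]{MOST}.

Call three grids $G_X,G_Y,G_Z$ of the same size a \emph{special triple} if they agree outside the first two columns, and there are four rows $R_1,R_2,R_3,R_4$, listed from bottom to top, whose markings in those columns lie in the columns numbered
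\[
(1,2,1,2)\ \text{ for } G_X,\qquad (1,1,2,2)\ \text{ for } G_Y,\qquad (1,2,2,1)\ \text{ for } G_Z.
\]
See Figure~\ref{fig:triple}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.6]
\foreach \i in {1,2,3,4} {\node at (-0.8,\i-0.5) {\small $R_{\i}$};}
\begin{scope}
\draw[gray!50] (0,0) grid (2,4);
\draw[thick] (3,0.5)--(0.5,0.5)--(0.5,2.5)--(3,2.5);
\draw[white,line width=5pt] (1.5,2.2)--(1.5,2.8);
\draw[thick] (3,1.5)--(1.5,1.5)--(1.5,3.5)--(3,3.5);
\foreach \a/\b in {0.5/0.5,1.5/1.5,0.5/2.5,1.5/3.5} {\fill (\a,\b) circle (4pt);}
\node at (1.2,-0.7) {$G_X$};
\end{scope}
\begin{scope}[xshift=5.5cm]
\draw[gray!50] (0,0) grid (2,4);
\draw[thick] (3,0.5)--(0.5,0.5)--(0.5,1.5)--(3,1.5);
\draw[thick] (3,2.5)--(1.5,2.5)--(1.5,3.5)--(3,3.5);
\foreach \a/\b in {0.5/0.5,0.5/1.5,1.5/2.5,1.5/3.5} {\fill (\a,\b) circle (4pt);}
\node at (1.2,-0.7) {$G_Y$};
\end{scope}
\begin{scope}[xshift=11cm]
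\draw[gray!50] (0,0) grid (2,4);
\draw[thick] (3,0.5)--(0.5,0.5)--(0.5,3.5)--(3,3.5);
\draw[thick] (3,1.5)--(1.5,1.5)--(1.5,2.5)--(3,2.5);
\foreach \a/\b in {0.5/0.5,1.5/1.5,1.5/2.5,0.5/3.5} {\fill (\a,\b) circle (4pt);}
\node at (1.2,-0.7) {$G_Z$};
\end{scope}
\end{tikzpicture}
\caption{The first two columns of a special triple. The four rows need not be adjacent.}
\label{fig:triple}
\end{figure}

\begin{lemma}\label{grids}
There is a special triple in which $G_X$ represents $L$, while $G_Y$ and $G_Z$ represent $L_0$ and $L_1$ in some order.
\end{lemma}

\begin{proof}
View the diagram of $L$ on $S^2$, and put the point at infinity in one of the four corners at the given crossing. After an isotopy, the left half-plane contains only the two strands of this crossing. Numbering their ends from bottom to top, one strand joins $1$ to $3$ and the other joins $2$ to $4$. Passing to an adjacent corner exchanges these roles, so we may assume that the second strand is the overpass.

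Isotope the diagram in the right half-plane so that it consists of horizontal and vertical segments, no two collinear, with the four ends horizontal. By first rotating each crossing, we can make all overpasses vertical. The three completions in Figure~\ref{fig:triple} now give grid diagrams, and they restore the crossing and its two resolutions.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

Fix a special triple as in Lemma~\ref{grids}. Its grid complexes $X,Y,Z$ have the same underlying vector space $C$. Call the eight squares of $R_1,\dots,R_4$ in the first two columns \emph{special}, and call the markings outside these columns \emph{ordinary}. Every row contains an ordinary marking, and so does every column after the second.

Let $\beta$ be the vertical circle between the first two columns. The midlines of $R_1,\dots,R_4$ cut it into four arcs $A_i$, $i\in\zz/4\zz$, where $A_i$ runs upward from $R_i$ to $R_{i+1}$. Thus
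\[
C=C_0\oplus C_1\oplus C_2\oplus C_3,
\]
where $C_i$ is spanned by the states whose point on $\beta$ lies in $A_i$. We write $x_i$ for an element of $C_i$, or for the component in $C_i$ of an element $x\in C$.

For $k\ge0$, define $u_k\colon C\to C$ by counting the empty rectangles that contain no ordinary marking and exactly $k$ special squares, all in the second column. Define $v_k$ in the same way using the first column. These operators vanish for $k>4$, and $u_0=v_0$; we denote this last operator by $d$. It preserves each $C_i$. For $k\geq1$, a rectangle counted by $u_k$ has its left side on $\beta$, and moves the point on $\beta$ up past $k$ of the rows $R_j$. One counted by $v_k$ has its right side on $\beta$, and moves that point down. Hence
\[
u_k(C_i)\subset C_{i+k},\qquad v_k(C_i)\subset C_{i-k}.
\]

A rectangle that contains special squares in both columns contains both special squares of some row, so it contributes to none of the three differentials. A rectangle counted by $u_k$ avoids the markings in the special squares exactly when those in the $k$ rows it passes lie in the first column. For $v_k$ they must lie in the second. So the point on $\beta$ can pass each $R_j$ in one direction only:
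\begin{align*}
X&:\quad C_0\to C_1\leftarrow C_2\to C_3\leftarrow C_0,\\
Y&:\quad C_0\to C_1\to C_2\leftarrow C_3\leftarrow C_0,\\
Z&:\quad C_0\to C_1\leftarrow C_2\leftarrow C_3\to C_0.
\end{align*}
Here the two ends of each line are identified. The differential is $d$ plus one term for each directed path, namely $u_k$ for $k$ steps to the right and $v_k$ for $k$ steps to the left. This gives the first three rows of the following table, whose last row defines an auxiliary operator $\del_U$.
\begin{equation}\label{table}
\begin{array}{c|cccc}
 & \text{on }C_0 & \text{on }C_1 & \text{on }C_2 & \text{on }C_3\\ \hline
\del_X+d & u_1+v_1 & 0 & u_1+v_1 & 0\\
\del_Y+d & u_1+u_2+v_1+v_2 & u_1 & 0 & v_1\\
\del_Z+d & u_1 & 0 & v_1 & u_1+u_2+v_1+v_2\\
\del_U+d & u_1+u_2+u_3 & u_1+u_2 & u_1 & 0
\end{array}
\end{equation}

\begin{lemma}\label{ids}
For every $k\ge0$,
\[
\sum_{a+b=k}u_au_b=\sum_{a+b=k}v_av_b=
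\begin{cases}\id&\text{if }k=4,\\ 0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
The first sum counts the pairs of composable empty rectangles for which $r_1+r_2$ misses the ordinary markings and the special squares of the first column, and has total multiplicity $k$ at those of the second. These conditions depend only on $r_1+r_2$. By (G2), all pairs cancel except those that make up a row or a column. Among rows and columns, only the second column satisfies the conditions, and only for $k=4$. The same argument applies to the $v_k$.
\end{proof}

\begin{lemma}\label{acyclic}
Define $h\colon C\to C$ by $h=u_{4-i}+\dots+u_4$ on $C_i$, for $0\le i\le3$. Then $\del_U^2=0$ and $\del_Uh+h\del_U=\id$. In particular, $U=(C,\del_U)$ is an acyclic complex.
\end{lemma}

\begin{proof}
On $C_i$ we have $\del_U=u_0+\dots+u_{3-i}$. Therefore $\del_U^2$ is the sum of the $u_au_b$ with $i+a+b\le3$, and $\del_Uh+h\del_U$ is the sum of those with $4\le i+a+b\le7$. The value $a+b=4$ occurs in the second range and not in the first, so Lemma~\ref{ids} gives both claims.
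\end{proof}

By \eqref{table}, the space $C_0\oplus C_1$ is both a quotient complex of $U$ and a subcomplex of $Z$, with the same differential. Hence $x\mapsto x_0+x_1$ is a chain map $U\to Z$. Let $M$ be its mapping cone. Marking the elements of $Z$ with a prime, we have $M=C\oplus C'$, with differential
\[
Dx=\del_Ux+(x_0+x_1)',\qquad Dx'=(\del_Zx)'.
\]
Since $M/Z=U$ is acyclic, the inclusion of $Z$ induces an isomorphism
\begin{equation}\label{MZ}
H(Z)\cong H(M).
\end{equation}

\begin{lemma}\label{ses}
There is a short exact sequence of complexes
\[
0\to X\to M\to Y\to0.
\]
\end{lemma}

\begin{proof}
Set $x^*=x'+hx_3$ for $x\in C$. Then $M=C\oplus C^*$, and
\begin{equation}\label{D}
\begin{aligned}
Dx_0&=(d+u_1+u_2+u_3)x_0+x_0^*, &\quad Dx_0^*&=\bigl((d+u_1)x_0\bigr)^*,\\
Dx_1&=(d+u_1+u_2)x_1+x_1^*, & Dx_1^*&=(dx_1)^*,\\
Dx_2&=(d+u_1)x_2, & Dx_2^*&=\bigl((d+v_1)x_2\bigr)^*,\\
Dx_3&=dx_3, & Dx_3^*&=\bigl((d+v_1+v_2)x_3\bigr)^*+x_3.
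\end{aligned}
\end{equation}
All but the last formula are read from \eqref{table}, because $x^*=x'$ when $x_3=0$. For the last, the components of $hx_3$ in $C_0$ and $C_1$ are $u_1x_3$ and $u_2x_3$, so Lemma~\ref{acyclic} gives
\begin{align*}
Dx_3^*&=(\del_Zx_3)'+\del_Uhx_3+(u_1x_3+u_2x_3)'\\
&=\bigl((d+v_1+v_2)x_3\bigr)'+h\,dx_3+x_3,
\end{align*}
as claimed.

Define $\iota\colon X\to M$ by
\[
\iota x_0=(x_0+v_1x_0+v_2x_0+v_3x_0)^*,\quad
\iota x_1=x_1^*,\quad \iota x_2=x_2+x_2^*,\quad \iota x_3=x_3.
\]
By \eqref{D}, we have $D\iota x_1=\iota\,dx_1$, $D\iota x_3=\iota\,dx_3$ and $D\iota x_2=\iota(d+u_1+v_1)x_2$. On $C_0$, the identities for the $v$'s in Lemma~\ref{ids} with $k=1,2,3$ give
\begin{align*}
D\iota x_0
&=\Bigl(\bigl(d+u_1+(d+v_1+v_2)v_1+(d+v_1)v_2+dv_3\bigr)x_0\Bigr)^*+v_1x_0\\
&=\bigl((\id+v_1+v_2+v_3)\,dx_0\bigr)^*+(u_1x_0)^*+v_1x_0\\
&=\iota(d+u_1+v_1)x_0.
\end{align*}
Thus $\iota$ is a chain map.

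The formulas for $\iota$ show that it is injective, and that $C_0\oplus C_1\oplus C_2\oplus C_3^*$ is a complement to its image. Modulo the image,
\[
x_3\equiv0,\qquad x_1^*\equiv0,\qquad x_2^*\equiv x_2,\qquad x_0^*\equiv(v_1x_0)^*+v_2x_0.
\]
Substituting in \eqref{D}, we find the differential of the quotient:
\begin{align*}
Dx_0&\equiv(d+u_1+u_2+v_2)x_0+(v_1x_0)^*, & Dx_1&\equiv(d+u_1)x_1,\\
Dx_3^*&\equiv(dx_3)^*+v_1x_3, & Dx_2&\equiv dx_2.
\end{align*}
After identifying $C_3^*$ with $C_3$, this is $\del_Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{ses} and \eqref{MZ} give an exact triangle
\begin{equation}\label{triangle}
H(X)\to H(Z)\to H(Y)\to H(X).
\end{equation}
Let $a,b,c$ be the dimensions of the three spaces in the theorem, in the order written. By (G1) and Lemma~\ref{grids}, the dimensions in \eqref{triangle} are $2^{n-m}a$, $2^{n-m}b$ and $2^{n-m}c$, in some order. Exactness implies that each of $a,b,c$ is at most the sum of the other two.

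Next, $a$, $b$ and $c$ are even. The three links pair the four ends at the crossing in all three possible ways. One of these agrees with the pairing made by the rest of the diagram, so $m\ge2$. A link with fewer than $m$ components contributes a factor of $V$. For a link with $m$ components, the graded Euler characteristic of $\hfk$ is $(t^{-1/2}-t^{1/2})^{m-1}$ times the Alexander polynomial \cite{OS1}. This vanishes at $t=1$, so the total dimension is even.

It follows that
\[
p=\frac{c+a-b}2,\qquad q=\frac{a+b-c}2,\qquad r=\frac{b+c-a}2
\]
are nonnegative integers. The three spaces are isomorphic to $\ff^p\oplus\ff^q$, $\ff^q\oplus\ff^r$ and $\ff^r\oplus\ff^p$, and the maps $(y,z)\mapsto(z,0)$ form the required exact triangle.
\end{proof}

\section{An example}

Take $n=4$, with ordinary markings in rows $R_1,R_2$ of the third column and rows $R_3,R_4$ of the fourth. Then $G_X$ and $G_Z$ represent unknots, and $G_Y$ represents the two-component unlink. Give height $i$ to the horizontal circle that meets $A_i$, and record a state by the heights of its points on the three vertical circles that follow $\beta$. The nonzero values of $d$ on states are
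\begin{align*}
C_0&:\quad d(231)=d(312)=321,\\
C_1&:\quad d(230)=320,\quad d(203)=023,\quad d(302)=032+320,\\
C_2&:\quad d(301)=031+310,\\
C_3&:\quad d(012)=021,\quad d(102)=120,\quad d(201)=021+210.
\end{align*}
Each $C_i$ has dimension six. Thus $(C_1,d)$ and $(C_3,d)$ are acyclic, while $(C_0,d)$ and $(C_2,d)$ have four-dimensional homology. In $X$ and $Z$ no directed path joins $C_0$ and $C_2$, so $H(X)$ and $H(Z)$ have dimension eight, in agreement with (G1). By (G1), so does $H(Y)$, and hence each map in \eqref{triangle} has rank four. Dividing by $2^{n-m}=4$ leaves three two-dimensional spaces and three maps of rank one, as in \cite[Section 4]{M}.

\end{document}
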